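# Maximum Likelihood Suffices for Near-Minimax Coding in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study universal codes that know their model only through maximum likelihood (ML) fits. Consider any model with independent outcomes on a finite alphabet, and let $\Gamma_k$ be its minimax regret at sample size $k$. We give a code that uses polynomially many ML fits and whose regret on every sequence is at most $\sum_{k\le n}\Gamma_k/k$ plus a logarithmic term. This is within a factor $O(\ln n)$ of normalized maximum likelihood, up to that term. It has the optimal order for smooth parametric models and whenever $\Gamma_n$ grows like a power of $n$. We show that the factor $\ln n$ cannot be avoided in general. Nor can the code be made sequential: every prequential code using polynomially many ML fits has linear regret on some model with $\Gamma_n=O(\sqrt{n\ln n})$.

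## I. Introduction

We determine how well one can compress with a model for which only ML fits can be computed. The question goes back to the prequential plug-in codes of Rissanen [2] and Dawid [3], whose attraction is that they need nothing else. The benchmark is Shtarkov's normalized maximum likelihood (NML) code [4]. Its worst-case regret $\Gamma_n$ is the smallest possible, which makes it the basis of refined MDL [5]. But its definition involves a sum over all sequences of length $n$.

The ML plug-in code stops being optimal when the model is wrong [6]. For one-parameter exponential families, Grünwald and Kotłowski [1] proved that no other in-model estimator repairs this, while a slightly "squashed" ML estimator does. Related repairs were later found for several parameters and individual sequences [7], through sequential NML [8], [9], and for linear and logistic regression [10].

These guarantees rely on convexity and smoothness, and they fail for very simple models. Take the two Bernoulli distributions with means $1/3$ and $2/3$, so that $\Gamma_n\le\ln2$. On the sequence $1010\ldots10$, sequential NML has regret $\frac n2\ln\frac43$.

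Other efficient codes use special structure, such as a recursion for the multinomial normalizer [11] or a log-concave posterior [12]. The asymptotically minimax mixtures of [13] require integration over an enlarged model. For general models much is known about the size of $\Gamma_n$ [14], [15], but little about attaining it efficiently. The ML-oracle forecaster of [16] has a regret bound polynomial in $n$ even for classes of finite dimension, and general online learning cannot be reduced efficiently to optimization [17].

### A. The Two Questions

The first question is whether squashing has a general analogue. Can ML fits always be turned into *predictions* with nearly minimax regret? Theorem 1 says no. This holds even if the predictions may lie anywhere and each may use polynomially many fits to artificial data.

Compression and MDL model selection, however, need only a code for the whole sample. The second question is whether ML fits suffice for that. Our main result, Theorem 2, says yes, for every model with independent outcomes and every sequence. It needs no parametrization, convexity or bound on likelihood ratios. To our knowledge it is the first guarantee of this kind. Theorem 1 also shows that its worst-case loss relative to NML, a factor of order $\ln n$, is unavoidable.

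Several ingredients come from earlier work. The code is a form of bits-back coding [18], which was combined with annealing in [19]. It implements Markov chain steps as permutations, as in [20]. We analyse a chain that need not mix by the local stationarity argument of [21], combined with Han's inequality [22]. The closest result in spirit is that of Daskalakis and Golowich [23], who obtain PAC learners from a yes/no consistency oracle by random walks on the one-inclusion graph.

## II. Notation and Definitions

Lengths are in nats, so a codeword of $r$ bits has length $r\ln2$. Outcomes lie in an ordered alphabet $\mathcal X$ of finite size $a\ge2$. We assume $n\ge2$ and put $[n]=\{1,\ldots,n\}$. Entropy and Kullback–Leibler divergence are written $H$ and $\mathrm{KL}$.

For $S\subseteq[n]$, $x\in\mathcal X^S$ and $i\in S$, let $x_{-i}$ be $x$ without position $i$. If $y=x_{-i}$, then $(y,z)$ is $y$ with the symbol $z$ inserted at position $i$.

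**Definition 1 (Model).** A *model* is a nonempty set $\mathcal M$ of product distributions $M=M_1\times\cdots\times M_n$ on $\mathcal X^n$. It is *i.i.d.* if each member has identical factors. The *maximized likelihood* of $x\in\mathcal X^S$ is
$$\hat p(x)=\sup_{M\in\mathcal M}\prod_{i\in S}M_i(x_i).$$

Unequal factors cover classification and regression with covariates known to both encoder and decoder. There $\mathcal X$ is only the set of labels, and the covariates are arbitrary.

**Definition 2 (Regret).** A code with length function $\ell$ has *regret* $\ell(x)+\ln\hat p(x)$ on $x\in\mathcal X^n$. Put
$$\Gamma(S)=\ln\sum_{x\in\mathcal X^S}\hat p(x),$$
and let $\Gamma_k$ be the average of $\Gamma(S)$ over the sets of size $k$.

Up to rounding of codelengths, $\Gamma_n$ is the minimax regret [4]. For an i.i.d. model, $\Gamma_k$ is the minimax regret at sample size $k$. Since $\hat p(y)\le\sum_z\hat p(y,z)$, we have $\Gamma_k\le\Gamma_n$. A regret bound that holds for all sequences also bounds the relative redundancy studied in [1], under every source.

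**Definition 3 (ML-based code).** An *ML-based code* consists of an encoder and a decoder that are given $n$, $\mathcal X$ and a shared random string. For every value of the string they must form a lossless prefix code. Their only access to $\mathcal M$ is an oracle which, given $S$ and $x\in\mathcal X^S$, returns a number $L(x)$ with
$$\hat p(x)\le L(x)\le e^{1/n}\hat p(x).\tag{1}$$
The answer is a fixed function of the query, given in floating point with $O(\ln n)$ significant bits, and it is $1$ on the empty sequence.

A *prequential* ML-based code has the same access to $\mathcal M$. It outputs a distribution $U(\cdot\mid x^{t-1})$ before seeing $x_t$, and its length is $\ell(x)=-\sum_t\ln U(x_t\mid x^{t-1})$.

*Expected regret* always refers to the random string, with the model and the sequence fixed.

## III. First Result: Limits of ML-Based Codes

The lower bounds hold for an oracle stronger than (1). It may accept samples of any size with nonnegative weights, and return both the exact maximum and a maximizing distribution.

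**Theorem 1.** *There is a constant $c_0>0$ such that the following hold for all sufficiently large $n$ and $a=20n$.*

*(a) Let $n\le q\le e^{\sqrt n}$. For every prequential ML-based code making at most $q$ oracle calls per outcome, there are an i.i.d. model with $\Gamma_n\le25\sqrt{n\ln q}$, an oracle for it, and a sequence on which the expected regret is at least $n/4$.*

*(b) Let $D$ be an integer with $\ln n\le D\le\sqrt n$. For every ML-based code whose decoder makes at most $(8/7)^D$ oracle calls, there are an i.i.d. model with $\Gamma_n\le D$, an oracle for it, and a sequence on which the expected regret is at least $c_0D\ln n$.*

*Proof (outline; see the Appendix for the full argument).* We hide one distribution behind $J$ layers of about $2^D$ decoys each. The minimax regret depends only on the total number of decoys, so it stays $O(D)$. The oracle reveals nothing behind a layer until a query contains many correct guesses about the hidden distribution. A code must therefore pay for each layer separately. $\square$

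Taking $D$ to be a large enough multiple of $\ln n$, part (b) applies to every polynomial-time decoder.

## IV. Second Result: The Resampled ML Code

The regret of sequential NML is the sum, over the proper prefixes $y$ of the data, of the terms
$$\ln\sum_z\frac{\hat p(y,z)}{\hat p(y)}.$$
When the model is wrong, the data can stay at points where these terms are large. Our code pays similar terms, but first it moves the data away from such points. It does so by Gibbs sampling steps that the decoder can undo, and which therefore cost nothing.

Put $b=1+1/n$. For an integer $c$, called the *scale*, say that $x\in\mathcal X^S$ is *admissible* if $b^cL(x)\ge2n$. Let $w_c(x)=\lfloor b^cL(x)\rfloor$ if $x$ is admissible, and $w_c(x)=0$ otherwise. A *state* is a triple $(x,u,c)$ with $u$ an integer and $0\le u<w_c(x)$.

Given $i\in S$ and $y=x_{-i}$, define
$$F_c(y)=\sum_zw_c(y,z),\qquad Z_c(y)=\sum_{z:\,(y,z)\text{ admissible}}\frac{L(y,z)}{L(y)}.$$
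The *rank* of the state at position $i$ is
$$v=u+\sum_{z<x_i}w_c(y,z).$$
For fixed $y$ and $c$, the map $(x_i,u)\mapsto v$ is a bijection onto $\{0,\ldots,F_c(y)-1\}$. We use two moves.

- **Resampling** position $i$ with shift $\omega$ replaces $v$ by $(v+\omega)\bmod F_c(y)$ and reads off the new pair $(x_i,u)$.
- **Deleting** position $i$ produces the state $\big(y,\ v,\ c+\lceil\log_bZ_c(y)\rceil\big)$.

**Definition 4 (Resampled ML code).** If $L(x)<a^{-n}$, send a flag bit and then $x$ uncompressed. Otherwise start from $(x,0,c)$, where $c$ is the least scale at which $x$ is admissible. Let $T=\lceil7n^2\ln a\rceil$, and repeat the following stage $n$ times.

1. Draw $t$ uniformly from $\{0,\ldots,T-1\}$.
2. Make $t$ resampling moves, each at a uniformly chosen remaining position and with a uniformly chosen $B$-bit shift.
3. Delete a uniformly chosen remaining position.

Finally send the other flag bit, the scale $c$ in a field of fixed width, and $u$ in $\lceil\log_2b^c\rceil$ bits. All random choices are independent and come from the shared string. The integer $B$ is a sufficiently large universal multiple of $n\ln a$, rounded up.

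The performance of the code is governed by a leave-one-out version of $\Gamma$. Define
$$\Lambda(S)=\sup_X\sum_{i\in S}\left(H(X_i\mid X_{-i})+E\ln\frac{\hat p(X)}{\hat p(X_{-i})}\right),\tag{2}$$
where $X$ ranges over random elements of $\mathcal X^S$ with $\hat p(X)>0$. Let $\Lambda_k$ be the average of $\Lambda(S)$ over the sets of size $k$.

**Theorem 2.** *For every model, the resampled ML code is encoded and decoded with $O(an^3\ln a)$ oracle calls, in time polynomial in $n$ and $a$. Its expected regret on every sequence is at most*
$$\sum_{k=1}^n\frac{\Lambda_k}{k}+3\ln n+\ln\ln a+11,\qquad\text{and }\ \Lambda_k\le\Gamma_k.\tag{3}$$
*If the encoder keeps the best of $O(n^2\ln^2a)$ independent runs, then with probability at least $1-e^{-n}$ the regret on all sequences simultaneously is at most*
$$\sum_{k=1}^n\frac{\Lambda_k}{k}+O\big(\ln(n\ln a)\big).$$
*All implied constants are universal.*

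Thus one random string can be drawn and then fixed for good. The code never computes $\Gamma_k$ or $\Lambda_k$.

*Proof (outline; see the Appendix for the full argument).* Resampling leaves the scale unchanged, so only deletions contribute to the regret. Within a stage, $x$ follows a Gibbs sampler with stationary distribution proportional to $w_c$. This chain may mix exponentially slowly, or not at all.

However, its divergence from the stationary distribution starts at $O(n\ln a)$ and never increases. At a random time it therefore hardly changes in one step. This forces the conditional distributions of single symbols to be nearly those used by the sampler. The expected cost of a deletion is then essentially an average term of (2), and Han's inequality bounds it by $\Gamma(S)/|S|$. $\square$

For parametric models, $\Lambda_k$ stays bounded although $\Gamma_k$ grows. The following condition is enough. It does not require an exponential family or a concave log-likelihood.

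**Condition 1.** The model is i.i.d., with single-letter distributions $M_\theta$, $\theta\in[0,1]^d$. There are $\alpha,\beta>0$ such that:

- for every $z$, the function $\theta\mapsto\ln M_\theta(z)$ is twice continuously differentiable, with Hessian of operator norm at most $\beta$;
- for all $\theta,\theta'$, we have $\sum_z\sqrt{M_\theta(z)M_{\theta'}(z)}\le e^{-\alpha\|\theta-\theta'\|^2}$.

**Corollary 1.** *Up to an additive $O(\ln(n\ln a))$, the regret in Theorem 2 is at most:*

1. *$(1+\ln n)\Gamma_n$, for every model;*
2. *$An^\gamma/\gamma$, if $\Gamma_k\le Ak^\gamma$ for all $k\le n$, where $0<\gamma\le1$;*
3. *$C_{\alpha,\beta}\,d\ln n$, under Condition 1.*

*Proof.* The first two bounds follow from $\Lambda_k\le\Gamma_k$. The third follows from Lemma 7 in the Appendix. $\square$

By Theorem 1(b), the first bound is optimal up to a constant factor in the worst case over models.

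## V. Future Work

Theorem 1(a) concerns individual sequences. We do not settle whether a prequential ML-based code can be nearly optimal for every model when the data are i.i.d. from an arbitrary source.

The running time in Theorem 2 is a large polynomial, and the additive term in (3) hides the sharp parametric constant $d/2$. Both can probably be improved. Finally, the code also makes sense for sources with memory if the oracle accepts missing observations. What is lacking there is a bound on (2).

## Appendix

### Proof of Theorem 1

Let $N=10n$ and $\mathcal X=[N]\times\{0,1\}$. We call the two components of an outcome its *site* and its *label*. We identify $f\in\{0,1\}^N$ with the uniform distribution on its graph $\{(s,f(s)):s\in[N]\}$.

For $D\le N$, fix a set $\mathcal U\subseteq\{0,1\}^N$ that realizes every labeling of every set of $D$ sites. We may take
$$|\mathcal U|\le2^DD\ln(2N)+1,$$
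because $r$ random strings fail to have this property with probability at most $(2N)^De^{-r2^{-D}}$.

Given $f^*\in\{0,1\}^N$ and sets $[N]=S_1\supseteq\cdots\supseteq S_{J+1}$, define *layer* $j\le J$ to consist of the functions that equal $f^*$ outside $S_j$ and equal a member of $\mathcal U$ on $S_j$. Let $\mathcal M_j$ be the union of the first $j$ layers, and let $\mathcal M=\mathcal M_J\cup\{f^*\}$. Then
$$\Gamma_n\le\ln(J|\mathcal U|+1).\tag{4}$$

A function is *consistent* with a query if its graph contains every outcome of positive weight. All consistent functions have the same likelihood, and the others have likelihood zero. Order the functions by layer and then by a fixed order on $\mathcal U$, with $f^*$ last. The oracle returns the first consistent function, or the first function if none is consistent.

Say that a query *passes layer $j$* if it contains more than $D$ distinct sites of $S_j$ and all its labels at sites outside $S_{j+1}$ agree with $f^*$. Such a query also passes every earlier layer.

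**Lemma 3.** *A query that does not pass layer $j$ receives the same answer for $\mathcal M$ as for $\mathcal M_j$.*

*Proof.* If the answers differ, then some member of $\mathcal M$ is consistent and no member of $\mathcal M_j$ is. The consistent member equals $f^*$ outside $S_{j+1}$, so the query agrees with $f^*$ there. If the query had at most $D$ sites in $S_j$, some member of layer $j$ would be consistent, by the choice of $\mathcal U$. Hence the query passes layer $j$. $\square$

In both parts below, $f^*$ is uniform. Independently, each site is *marked* at each layer with probability $\varepsilon$. We bound the expected regret averaged over the random model and sequence, which gives the same bound for some fixed pair. The sequence is always consistent with $f^*$, so $\hat p(x)=N^{-n}$.

*Proof (of Theorem 1(a)).* Put
$$m=\lceil\sqrt{120n\ln q}\rceil,\qquad D=2m,\qquad J=\lceil n/m\rceil,\qquad\varepsilon=\frac1{10J}.$$
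For large $n$ we have $m\le n$, and (4) gives $\Gamma_n\le D\le25\sqrt{n\ln q}$.

Split the rounds into $J$ consecutive phases of at most $m$ rounds. In round $t$ of phase $j$, let $R_t$ be the set of sites in $S_j$ not yet drawn. Draw $s_t$ uniformly from $R_t$ and put $x_t=(s_t,f^*(s_t))$. After the phase, obtain $S_{j+1}$ by removing from $S_j$ the drawn sites and those marked at layer $j$.

Consider an *idealized run* of the code, in which calls made during phase $j$ are answered for $\mathcal M_j$. For a round $t$ of that phase, let $\mathcal G_t$ be generated by the random string, $x^{t-1}$, the sets $S_1,\ldots,S_j$, and $f^*$ outside $S_j$. These $\sigma$-fields increase with $t$. The idealized queries and prediction in round $t$ are $\mathcal G_t$-measurable. Given $\mathcal G_t$, the values of $f^*$ and the layer-$j$ marks on $R_t$ keep their original independent distributions.

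A query in round $t$ that passes layer $j$ has at least $m$ sites in $R_t$. None of these may be both marked at layer $j$ and wrongly labeled. Since $J\le2n/m$, the conditional probability of passing is at most
$$(1-\varepsilon/2)^m\le e^{-m^2/(40n)}\le q^{-3}.$$
There are at most $nq$ queries. By Lemma 3, the real and idealized runs coincide with probability at least $1-1/n$.

Given $\mathcal G_t$, the outcome $x_t$ is uniform on $R_t\times\{0,1\}$. So in the idealized run,
$$E\prod_{t=1}^n\big(2|R_t|\,U(x_t\mid x^{t-1})\big)\le1.$$
By Markov's inequality, its length is at least $\sum_t\ln(2|R_t|)-\ln n$ with probability at least $1-1/n$.

Each site is marked at some layer with probability at most $1/10$. By Hoeffding's inequality, at most $N/5$ sites are marked, with probability at least $1-1/n$. In that case $|R_t|\ge0.7N$ for all $t$.

Lengths are nonnegative, so for large $n$ the real run satisfies
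$$E\ell(x)\ge(1-3/n)\big(n\ln(1.4N)-\ln n\big)\ge n\ln N+n/4.\qquad\square$$

*Proof (of Theorem 1(b)).* Put $J=\lfloor\frac14\log_2n\rfloor$ and $\varepsilon=1/2$. Obtain $S_{j+1}$ by removing from $S_j$ only the sites marked at layer $j$. Draw $s_1,\ldots,s_n$ uniformly from $[N]$, independently of each other and of the model, and put $x_t=(s_t,f^*(s_t))$. Since $D\ge\ln n$, (4) gives $\Gamma_n\le D$ for large $n$.

Fix the random string and a binary word $\sigma$. Run the decoder on $\sigma$, aborting if it attempts more than $q=\lfloor(8/7)^D\rfloor$ calls. Regard its output, if there is one, as a last query. We claim that
$$\Pr(\text{the output passes layer }J)\le\eta:=\big((q+1)(3/4)^D\big)^J.\tag{5}$$

Let $\mathcal K_j$ be generated by $S_1,\ldots,S_j$ and by $f^*$ outside $S_j$. The run with the oracle for $\mathcal M_j$ is $\mathcal K_j$-measurable. Let $A_{j,t}$ be the event that its $t$-th query exists and passes layer $j$. This event is $\mathcal K_{j+1}$-measurable.

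Given $\mathcal K_j$, each queried site in $S_j$ is removed and wrongly labeled with probability at least $1/4$, independently of the others. Hence
$$\Pr(A_{j,t}\mid\mathcal K_j)\le(3/4)^D.$$
Suppose the real output passes layer $J$. Then for each $j$ there is a first real query that passes layer $j$; call its number $t_j\le q+1$. By Lemma 3, $A_{j,t_j}$ occurs. For fixed $t_1,\ldots,t_J$, successive conditioning bounds the probability that all these events occur by $(3/4)^{DJ}$. A union bound proves (5).

Let $G$ be the event that $x$ passes layer $J$. With probability tending to one, $x$ has at least $n/2$ distinct sites. Each lies in $S_J$ independently with probability at least $n^{-1/4}$. As $D\le\sqrt n$, we get $\Pr(G)\ge1/2$ for large $n$.

Give a word of $r$ bits the weight $\nu(\sigma)=2^{-r}(r+2)^{-2}$. These weights sum to less than one. Given $f^*$ and the sets $S_j$, a fixed word decodes to $x$ with probability at most $N^{-n}$. Summing over words and using (5), the actual codeword $\sigma_x$ satisfies
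$$E\big[\nu(\sigma_x)\,N^n\,(\eta^{-1}\mathbf 1_G+\mathbf 1_{G^c})\big]\le2.$$
By Jensen's inequality,
$$E\ell(x)+2E\ln\Big(\frac{\ell(x)}{\ln2}+2\Big)\ge n\ln N+\frac J2\Big(D\ln\frac76-\ln2\Big)-\ln2.$$
If $E\ell(x)\ge2n\ln N$, the required bound is immediate. Otherwise, by concavity, the second term on the left is at most $3\ln n$ for large $n$. Since $D\ge\ln n$, the average regret is again at least $c_0D\ln n$. This holds for every random string, which completes the proof. $\square$

### Proof of Theorem 2

We first check that the code is well defined. We then bound the cost of one stage and compare $\Lambda$ with $\Gamma$.

**Lemma 4.** *Both moves send states to states and can be undone given the shared string. Throughout the encoding,*
$$1<b^c\le a^{5n},\qquad1\le c\le10n^2\ln a,\qquad\sum_{x\in\mathcal X^S}w_c(x)\le a^{7n}.$$

*Proof.* Resampling permutes the states with given $y$ and $c$. It is undone by the shift $-\omega$.

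For a deletion with new scale $c'$,
$$b^{c'}L(y)\ge\sum_{z:\,(y,z)\text{ admissible}}b^cL(y,z)\ge\max\{2n,F_c(y)\}.$$
Thus $y$ is admissible at scale $c'$, and $v<F_c(y)\le w_{c'}(y)$.

For fixed $y$, the number $Z_c(y)$ is nondecreasing in $c$. So $c\mapsto c+\lceil\log_bZ_c(y)\rceil$ is strictly increasing wherever $Z_c(y)>0$. The decoder can therefore recover $c$ from $(y,c')$, and then $(x_i,u)$ from $v$.

Initially $b^c\le2bna^n$. By (1) and $\hat p(y,z)\le\hat p(y)$, we have $Z_c(y)\le ae^{1/n}$. Each deletion thus multiplies $b^c$ by at most $abe^{1/n}$, and so
$$b^c\le2be^2na^{2n}\le a^{5n}.$$
Admissibility gives $b^c\ge2ne^{-1/n}>1$. The remaining bounds follow from $\ln b\ge1/(2n)$ and $w_c\le b^ce^{1/n}$. $\square$

For the next lemma, suppose that each shift is exactly uniform modulo $F_c(y)$. We remove this assumption in the proof of the theorem.

**Lemma 5.** *Consider a stage that starts from any reachable state $(x,u,c)$, with $x\in\mathcal X^S$ and $|S|=k$. Its final scale $c'$ satisfies*
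$$E(c'-c)\ln b\le\frac{\Lambda(S)}k+\frac4n.$$

*Proof.* Let $\pi$ be the distribution on $\mathcal X^S$ proportional to $w_c$. Whatever the value of $u$, resampling position $i$ draws the new symbol from $\pi(\cdot\mid x_{-i})$. Call this kernel $K_i$. The distribution $\mu_t$ of the sequence after $t$ moves satisfies
$$\mu_0=\delta_x,\qquad\mu_{t+1}=\frac1k\sum_{i\in S}\mu_tK_i.$$
For $X\sim\mu_t$, put
$$e_{t,i}=E[-\ln\pi(X_i\mid X_{-i})]-H(X_i\mid X_{-i}).$$
By the chain rule,
$$e_{t,i}=\mathrm{KL}(\mu_t\|\pi)-\mathrm{KL}(\mu_tK_i\|\pi).$$
Convexity of the divergence then gives
$$\frac1k\sum_ie_{t,i}\le\mathrm{KL}(\mu_t\|\pi)-\mathrm{KL}(\mu_{t+1}\|\pi).$$
By Lemma 4, $\mathrm{KL}(\mu_0\|\pi)=-\ln\pi(x)\le7n\ln a$. Summing over $t$ yields
$$\frac1T\sum_{t=0}^{T-1}\frac1k\sum_ie_{t,i}\le\frac1n.\tag{6}$$

Now let $X$ be the sequence just before position $i$ is deleted, and let $Y=X_{-i}$. On admissible sequences,
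$$b^cL\le\frac{w_c}{1-1/(2n)}\le e^{1/n}w_c.$$
Therefore
$$b^cL(Y)Z_c(Y)\le e^{1/n}F_c(Y)=\frac{e^{1/n}w_c(X)}{\pi(X_i\mid Y)}\le\frac{e^{1/n}b^cL(X)}{\pi(X_i\mid Y)}.$$
Using (1) and $\ln b\le1/n$, we obtain
$$(c'-c)\ln b\le\ln\frac{\hat p(X)}{\hat p(Y)}-\ln\pi(X_i\mid Y)+\frac3n.$$
Take expectations for fixed $t$ and average over $i$. By (2), the result is at most
$$\frac{\Lambda(S)}k+\frac1k\sum_ie_{t,i}+\frac3n.$$
Averaging over $t$ and applying (6) finishes the proof. $\square$

**Lemma 6.** *For every nonempty $S$, we have $\Lambda(S)\le\Gamma(S)$.*

*Proof.* Let $k=|S|$. Every product distribution satisfies $\prod_{i\in S}M(x_{-i})=M(x)^{k-1}$. Taking suprema gives $\prod_i\hat p(x_{-i})\ge\hat p(x)^{k-1}$, that is,
$$\sum_{i\in S}\ln\frac{\hat p(x)}{\hat p(x_{-i})}\le\ln\hat p(x).\tag{7}$$
Since conditioning reduces entropy, the chain rule gives Han's inequality
$$\sum_iH(X_i\mid X_{-i})\le H(X).$$
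If $X\sim\mu$, the sum in (2) is therefore at most
$$H(X)+E\ln\hat p(X)=E\ln\frac{\hat p(X)}{\mu(X)}\le\ln\sum_x\hat p(x)=\Gamma(S).\qquad\square$$

*Proof (of Theorem 2).* If $L(x)<a^{-n}$, the regret is at most $2\ln2$. This is below the bound in (3): comparing (2) with a point mass shows that $\Lambda(S)$ is finite, and choosing $X$ with distribution proportional to $\hat p$ turns each term of (2) into $E\ln\sum_z\hat p(X_{-i},z)/\hat p(X_{-i})\ge0$, so $\Lambda(S)\ge0$.

In the other case the final state has an empty sequence, so $u<b^c$. The codewords form a prefix code, and by Lemma 4 the decoder recovers $x$ by reversing the moves. There are at most $nT$ moves, each using at most $a+1$ oracle calls. The scale takes polynomially many values, so the decoder can search for it, and all arithmetic is on numbers with polynomially many bits.

The initial scale satisfies
$$c\ln b\le-\ln\hat p(x)+\ln(2n)+1/n.$$
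When $k$ positions remain, they form a uniformly random subset of size $k$. Apply Lemma 5 conditionally at the start of each stage. With exactly uniform shifts, the final scale satisfies
$$Ec\ln b\le-\ln\hat p(x)+\ln(2n)+\sum_{k=1}^n\frac{\Lambda_k}k+\frac92.$$
The flag, the scale and the rounding of lengths add at most $\ln(10n^2\ln a)+3\ln2$.

A $B$-bit shift, reduced modulo $F_c(y)$, is within total variation $a^{7n}2^{-B}$ of uniform. So the actual run can be coupled with the exactly uniform one, and they differ with probability at most $nTa^{7n}2^{-B}$. By Lemma 4, every codeword has length at most $\ell_{\max}=O(n\ln a)$. Our choice of $B$ makes the change in expected length at most $1$. Together with Lemma 6, this proves (3).

For the last statement, Markov's inequality gives
$$\Pr\big(\ell(x)\le E\ell(x)+1\big)\ge\frac1{\ell_{\max}+1}.$$
Take $r=\lceil(\ell_{\max}+1)\,n(1+\ln a)\rceil$ independent runs. For a fixed $x$, all of them fail this inequality with probability at most $e^{-n}a^{-n}$. A union bound covers all sequences. The encoder sends the index of its best run, at an extra cost of at most $\ln r+\ln2$. $\square$

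It remains to prove the bound used in Corollary 1.

**Lemma 7.** *Under Condition 1, $\Lambda_k\le C_{\alpha,\beta}\,d$ for all $k$.*

*Proof.* Let $m=\lceil\sqrt k\rceil$, and let $\mathcal N$ consist of the $M_\theta$ with $\theta\in\{0,1/m,\ldots,1\}^d$. For $Q\in\mathcal N$, write $Q(x)$ for the i.i.d. probability of a sequence $x$. Put
$$\lambda=d\max\Big\{\beta/8,\ \ln\sum_{j\in\mathbb Z}e^{-\alpha j^2/24}\Big\}.$$

Round an ML parameter to the nearest grid point. Its boundary coordinates do not move, and the log-likelihood has zero derivative in its other coordinates. Taylor's theorem gives
$$\max_{Q\in\mathcal N}Q(x)\ge e^{-\lambda}\hat p(x)\qquad\text{for }x\in\mathcal X^k.\tag{8}$$
For $k=1$, this yields $\Lambda_1\le\Gamma_1\le\lambda+d\ln2$.

Let $k\ge2$ and $l=\lfloor k/2\rfloor$. Then $l/(2m^2)\ge1/24$. Writing $\rho(Q,Q')=\sum_z\sqrt{Q(z)Q'(z)}$, Condition 1 gives
$$\sum_{Q'\in\mathcal N}\rho(Q,Q')^{l/2}\le e^\lambda\qquad\text{for }Q\in\mathcal N.\tag{9}$$

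By (7), it suffices to bound
$$\Delta=\sum_iH(X_i\mid X_{-i})+E\ln\hat p(X).$$
This is concave in the distribution of $X$ and invariant under permutations, so we may take $X$ exchangeable. Let $W$ be the first member of $\mathcal N$ that maximizes $Q(X)$. It is a symmetric function of $X$.

Let $X'$ and $X''$ be two disjoint blocks of $l$ coordinates. By (8), exchangeability and the chain rule,
$$\Delta\le\lambda+\frac kl\big(H(X''\mid X')+E\ln W(X'')\big).\tag{10}$$
Put $\kappa=-H(X''\mid W)-E\ln W(X'')$. This is the expected divergence of the conditional distribution of $X''$ given $W$ from $W^l$, so $\kappa\ge0$. Since
$$H(X''\mid X')\le H(W\mid X')+H(X''\mid W)$$
and $H(W\mid X')=H(W\mid X'')$, the bracket in (10) is at most $H(W\mid X'')-\kappa$.

Predicting $W$ with probabilities proportional to $Q(X'')^{1/4}$ shows that
$$H(W\mid X'')\le E\ln R,\qquad R=\sum_{Q\in\mathcal N}\left(\frac{Q(X'')}{W(X'')}\right)^{1/4}.$$
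If $X''$ were drawn from $W^l$, Minkowski's inequality and (9) would bound the mean of $R^2$ by $e^{2\lambda}$. Apply the inequality $E_\mu g\le\mathrm{KL}(\mu\|\nu)+\ln E_\nu e^g$ conditionally on $W$, with $g=2\ln R$. It gives
$$2E\ln R\le\kappa+2\lambda.$$
The bracket in (10) is thus at most $\lambda-\kappa/2\le\lambda$. As $k/l\le3$, we conclude that $\Delta\le4\lambda$. $\square$
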